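# Quantum Lorentz Transformations in 3+1 Dimensions: Existence, Uniqueness and Free Dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum Lorentz transformations, in which a boost is controlled by a quantum system, were introduced for one spatial dimension. We determine which sharply controlled Lorentz and Poincaré transformations can be performed between positive-energy quantum reference frames in 3+1 dimensions. The requirement that frame changes compose forces the transformations to fill a closed subgroup of the Poincaré group. Such a subgroup can occur if and only if it contains no continuous family of timelike or null translations, and three free particles then suffice as a frame. A single massive particle can be brought to rest consistently only by light-front boosts, up to a twist and a finite group fixed by its spin. Two particles suffice for the full Lorentz group. We also answer the question of when two observers related by a superposition of boosts both see free dynamics. This never holds exactly, and we compute the optimal error with which it holds approximately.

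## 1 Introduction

A quantum reference frame (QRF) is a physical system relative to which other systems are described [1,2]. A change of QRF is a symmetry transformation whose parameter is an observable of the new frame [3]. Ref. [4] used a transformation of this kind to define spin in the rest frame of a relativistic particle. Apadula, Castro-Ruiz and Brukner [5] then constructed quantum Lorentz transformations between massive particles in 1+1 dimensions, and Ref. [6] has given a rigorous treatment of that collinear case. Three questions are raised in Ref. [5] and left open there: how to treat 3+1 dimensions, how to pass to the Poincaré group, and under which conditions both observers see free dynamics, exactly or approximately.

General formalisms give frame changes for a prescribed group once suitable frames are supplied [7–9]. In particular, Ref. [7] shows that reversible coherent changes require the regular representation. This leaves open which groups can be realised by systems of positive energy. For spacetime translations the answer is negative: their frame observables cannot be sharp [10,11], and Poincaré frames have accordingly been described by unsharp observables [12,13]. For the centrally extended Galilei group in one dimension, two particles form an ideal frame and one particle does not [14,15]. Concerning dynamics, a time-dependent frame change can be arranged to preserve a free Hamiltonian [3,16]. Conditions for a subsystem to remain closed under a frame change were studied for finite abelian groups in Ref. [17].

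Here we address the three questions of Ref. [5] together. We prescribe no group and ask only that successive frame changes compose. From this we derive that the transformations form a closed subgroup of the Poincaré group, and we characterise the subgroups that positive energy allows. This extends the obstruction of Refs. [10,11] to a necessary and sufficient condition. We then classify the groups of transformations that bring the new frame to rest. Light-front boosts have long been known to form a group [18,19]. We show that they are essentially the only choice for a single particle, and that they make every system without a vacuum component an ideal frame, a photon included. Finally, we prove a no-go theorem for free dynamics and find its sharp quantitative form. Longer derivations are given in the appendices.

## 2 Relativistic systems and orientations

We set $\hbar=c=1$, use the signature $(+,-,-,-)$, and write $e_0=(1,0,0,0)$. Let $G=SO^\uparrow(1,3)$ and $\mathcal P=\mathbb R^4\rtimes G$, with elements $g=(a,\Lambda_g)$.

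A *system* is a continuous unitary representation $U$ of $\mathcal P$ on a separable Hilbert space. Its translations are $e^{ia\cdot P}$, and the spectrum of $P$ lies in the closed forward cone. The system is *massive* if the spectral measure of $P$ is carried by the open cone. Its four-velocity $\hat u=P/\sqrt{P\cdot P}$ then takes values in the unit hyperboloid $\mathbb H^3$. Spins are integer unless stated otherwise.

### 2.1 Ideal frames

An *orientation observable* is a normalised projection-valued measure $E$ on $\mathcal P$. A system is an *ideal frame* for a closed subgroup $\Gamma\subset\mathcal P$ if it has an orientation observable carried by $\Gamma$ such that

$$
U(g)E(Y)U(g)^\dagger=E(gY)\tag{1}
$$

for all $g\in\Gamma$ and all Borel sets $Y$.

We use Mackey's imprimitivity theorem [20]. For a closed subgroup $F\subset\Gamma$, consider pairs consisting of a representation of $\Gamma$ and a covariant projection-valued measure on $\Gamma/F$. Up to unitary equivalence, induction puts these pairs in bijection with the representations of $F$. Two cases will be needed.

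First, take $F$ trivial. A system is an ideal frame for $\Gamma$ exactly when

$$
\mathcal H\simeq L^2(\Gamma)\otimes\mathcal K,\qquad U|_\Gamma\simeq\lambda_\Gamma\otimes\mathbb 1,\tag{2}
$$

where $\lambda_\Gamma$ is the left regular representation. In this form $E$ acts by multiplication. Recall also that the restriction of a regular representation to a closed subgroup is a multiple of the regular representation of that subgroup.

Second, apply the theorem to $\hat u$, with $\mathbb H^3=G/SO(3)$. Every massive system then has a *rest-frame representation* $D$ of $SO(3)$. For a particle of spin $j$ it is the spin-$j$ representation.

### 2.2 Light-front boosts

Fix the null vector $\ell=(1,0,0,-1)$, and write $p^+=\ell\cdot p$ and $p_\perp=(p^1,p^2)$. Let $J$ generate rotations about the $z$ axis. Let $X_0$ generate boosts along this axis, normalised by $X_0\ell=\ell$. For $\kappa\in\mathbb R$ and $b$ in the $xy$ plane, define

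$$
X_\kappa=X_0+\kappa J,\qquad Y_b\,x=(b\cdot x)\,\ell-(\ell\cdot x)\,b .\tag{3}
$$

The $Y_b$ commute with each other, and $[X_\kappa,Y_b]=Y_{b+\kappa Jb}$. Hence the products $e^{Y_b}e^{\alpha X_\kappa}$ form a closed group $L_\kappa$. For $\kappa=0$ these are the usual light-front boosts [19], and we call $\kappa$ the twist. They act by

$$
(p^+,p_\perp)\mapsto\big(e^{-\alpha}p^+,\ e^{\kappa\alpha J}p_\perp-e^{-\alpha}p^+b\big),\tag{4}
$$

which is simply transitive on $\mathbb R_{>0}\times\mathbb R^2$.

*Every system without a vacuum component is an ideal frame for $L_\kappa$.* To see this, note that the spectral projections of $P$ on distinct null rays are mutually orthogonal and unitarily conjugate. There are uncountably many of them, so by separability they vanish. Thus $p^+>0$ almost surely.

On each mass shell choose a reference momentum $k$ with $k_\perp=0$. For positive mass take the rest momentum, and for zero mass take the momentum with $k^+=1$. By Eq. (4) there is a unique $g(p)\in L_\kappa$ with $g(p)k=p$, and it satisfies $g(\Lambda p)=\Lambda g(p)$ for $\Lambda\in L_\kappa$. The image of the spectral measure of $P$ under $p\mapsto g(p)$ therefore obeys Eq. (1).

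Only the total momentum entered this argument, so it covers photons and interacting composite systems. It also covers half-integer spins, because $L_\kappa$ is simply connected and lifts to $SL(2,\mathbb C)$.

## 3 Transformations between relativistic quantum reference frames

Consider at least three frames $A,B,C,\dots$, each with an orientation observable $E_i$. Let $S$ be a probe, which we take to be a massive particle. Then $U_S(g)$ is a multiple of the identity only for $g=e$.

The state relative to $C$ belongs to

$$
\mathcal K_C\otimes\bigotimes_{i\ne C}\mathcal H_i\otimes\mathcal H_S ,
$$

where $\mathcal K_C$ holds any internal degrees of freedom of $C$. A *controlled frame change* is a map

$$
\hat{\mathcal S}_{C\to A}=W_{CA}\int E_A(dg)\otimes U_{\rm rest}(g)^\dagger .\tag{5}
$$

Here $U_{\rm rest}$ acts on all systems other than $A$ and $C$, and $W_{CA}:\mathcal K_C\otimes\mathcal H_A\to\mathcal K_A\otimes\mathcal H_C$ is an arbitrary unitary. In Ref. [5], $E_A$ is the rapidity of $A$ and $W_{CA}$ is the parity swap.

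We call a family of such maps *consistent* if, for all distinct $A,B,C$,

$$
\hat{\mathcal S}_{A\to B}\,\hat{\mathcal S}_{C\to A}=\hat{\mathcal S}_{C\to B}.\tag{6}
$$

### 3.1 Composition of frame changes

No covariance of the $E_i$ has been assumed. It follows from Eq. (6).

**Theorem 1.** *Spaces $\mathcal K_i$ and unitaries $W_{ij}$ that make the family consistent exist if and only if there is a closed subgroup $\Gamma\subset\mathcal P$ for which every $E_i$ is carried by $\Gamma$ and satisfies Eq. (1). In that case every $E_i$ has support $\Gamma$.*

Necessity is proved in Appendix A. For sufficiency, write each frame as in Eq. (2). Let $W_{CA}$ invert the group variable and leave the spaces $\mathcal K_i$ unchanged. Use left Haar measure, with modular function $\Delta$. For a wave function $\psi(g_A,g_B)$ relative to $C$, Eq. (5) becomes

$$
(\hat{\mathcal S}_{C\to A}\psi)(g_C,g_B)=\Delta(g_C)^{-1/2}\,U_S(g_C)\,\psi(g_C^{-1},\,g_C^{-1}g_B).\tag{7}
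$$

Any further frames are treated as part of the probe. This is the frame change of Ref. [7], with the factor needed when $\Gamma$ is not unimodular. Applying it twice gives

$$
\begin{aligned}
(\hat{\mathcal S}_{A\to B}\hat{\mathcal S}_{C\to A}\psi)(g_C,g_A)
&=\Delta(g_A)^{-1/2}U_S(g_A)\,(\hat{\mathcal S}_{C\to A}\psi)(g_A^{-1}g_C,\,g_A^{-1})\\
&=\Delta(g_C)^{-1/2}U_S(g_C)\,\psi(g_C^{-1}g_A,\,g_C^{-1}),
\end{aligned}
$$

which is $\hat{\mathcal S}_{C\to B}\psi$.

For collinear boosts, Eq. (7) reduces to the transformation of Ref. [5]. The direct generalisation to three dimensions would control a pure boost by the velocity of $A$. Theorem 1 excludes it for every choice of $W_{ij}$, because pure boosts do not form a group.

### 3.2 Frames of positive energy

We next determine which groups can occur.

**Theorem 2.** *For a closed subgroup $\Gamma\subset\mathcal P$, the following are equivalent.*

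1. *Some system is an ideal frame for $\Gamma$.*
2. *$\Gamma$ contains no one-parameter group of timelike or null translations.*
3. *Any three distinguishable, free, spinless massive particles form an ideal frame for $\Gamma$.*

The implication $3\Rightarrow1$ is immediate. The implication $1\Rightarrow2$ is Pauli's argument. If $\mathbb Ra\subset\Gamma$ with $a\neq0$, then by Eq. (2) the operator $a\cdot P$ has spectrum $\mathbb R$. For timelike or null $a$, however, it is semibounded.

The substance of the theorem is $2\Rightarrow3$, proved in Appendix B. It shows that Pauli's argument is the only obstruction, even for disconnected or non-unimodular groups.

Thus the Lorentz group, the Euclidean group and the discrete group $\mathbb Z^4\rtimes SO^\uparrow(1,3;\mathbb Z)$ all give exactly unitary and consistent frame changes between systems of positive energy. The last example contains translations in time. The full Poincaré group is excluded.

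### 3.3 Rest frames

In Ref. [5] the controlled boost brings the new frame to rest in every branch. For massive frames we express this by the following condition.

> **(R)** The spectral measure of $\hat u_i$ is the image of $E_i$ under $g\mapsto\Lambda_ge_0$.

**Theorem 3.** *Let a consistent family of massive frames satisfy (R). After a shift of the origin and a rotation of the axes, either*

$$
\Gamma=G\qquad\text{or}\qquad\Gamma=F\,L_\kappa ,\tag{8}
$$

*where $\kappa\in\mathbb R$ and $F$ is a closed group of rotations about the $z$ axis. Put $F=SO(3)$ in the first case. A massive system is an ideal frame for such a $\Gamma$, with (R), if and only if $D|_F$ is a multiple of $\lambda_F$.*

The proof is in Appendix C. In particular, a consistent family that brings its frames to rest contains no translations. It consists of Lorentz transformations about one common event.

#### 3.3.1 Single particles

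For spin $j$, the representation $D$ has dimension $2j+1$. So $F$ must be finite, and hence cyclic of some order $n$. The restriction $D|_F$ is a multiple of $\lambda_F$ exactly when the weights $-j,\dots,j$ are equally distributed modulo $n$. The possible groups are therefore

$$
\Gamma=\mathbb Z_n\,L_\kappa,\qquad n\ \text{divides}\ 2j+1 .\tag{9}
$$

Each of them singles out a null direction. Consequently, *no consistent family of rest-frame changes between single particles is isotropic.*

For spinless particles $n=1$, and (R) determines $E_i$. The transformations applied to the other systems are then fixed by the origin, the null direction and the twist. For $\kappa=0$, the branch in which the frame has four-velocity $u$ is transformed by the inverse of

$$
\frac1{\sqrt{u^0+u^3}}\begin{pmatrix}u^0+u^3&0\\u^1+iu^2&1\end{pmatrix}\in SL(2,\mathbb C).\tag{10}
$$

For motion along the $z$ axis this is the boost of Ref. [5]. The superpositions of time dilations and length contractions found there thus extend consistently to arbitrary velocities.

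#### 3.3.2 Two particles

For two distinguishable, free, spinless massive particles, $D$ is the rotation representation on wave functions of the relative momentum:

$$
L^2(\mathbb R^3)=L^2(S^2)\otimes L^2(\mathbb R_+).
$$

Every integer spin occurs with infinite multiplicity. By the Peter–Weyl theorem, $D$ is therefore a multiple of $\lambda_{SO(3)}$.

Explicitly, for each angular momentum $l$, label an orthonormal radial basis by pairs $(m',\nu)$ with $|m'|\le l$ and $\nu\in\mathbb N$. The rest-frame orientation states are then

$$
|R,\nu\rangle=\sum_{l,m,m'}\sqrt{2l+1}\;D^l_{mm'}(R)\,|l,m;m',\nu\rangle .\tag{11}
$$

Theorem 3 now shows that *two particles form an ideal rest frame for the whole Lorentz group*. This holds although their momenta span only a plane, because the radial degree of freedom supplies the missing angle. By Eq. (9), one particle is never enough.

### 3.4 Free dynamics for two observers

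We now keep only $A$, $C$ and the probe. Ref. [5] observed that the free evolution relative to $C$ becomes entangling relative to $A$. This cannot be repaired by another choice of group, of frames, or of the frame's Hamiltonian.

**Theorem 4.** *Let $\hat{\mathcal S}_{C\to A}$ belong to a consistent family with group $\Gamma$. Let $h$ be self-adjoint and bounded below on $\mathcal K_C\otimes\mathcal H_A$, and let $h_S$ be self-adjoint on $\mathcal H_S$. Suppose that*

$$
\hat{\mathcal S}_{C\to A}\,\big(e^{-ith}\otimes e^{-ith_S}\big)\,\hat{\mathcal S}_{C\to A}^\dagger
$$

*is, for every $t$, a product of a frame unitary and a probe unitary. Then $e^{-ith_S}$ commutes up to a phase with $U_S(g)$ for all $g\in\Gamma$. For the free Hamiltonian $h_S=P_S^0$, this forces $\Lambda_ge_0=e_0$ for all $g\in\Gamma$.*

The proof is in Appendix D. Observers in relative motion therefore never both see exactly free dynamics.

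To quantify the failure, let $A$ and $C$ be spinless particles satisfying (R), and use Eq. (7). The free Hamiltonian relative to $C$ is $P_A^0+P_S^0$. We have $U_S(\Lambda)P_S^0U_S(\Lambda)^\dagger=(\Lambda e_0)\cdot P_S$ and $e_0\cdot\Lambda^{-1}e_0=e_0\cdot\Lambda e_0$. So this Hamiltonian is mapped to

$$
\tilde H=m_A\gamma+\gamma\,\omega-\vec u\cdot\vec p .\tag{12}
$$

Here $(\gamma,\vec u)$ is the four-velocity of $C$ relative to $A$, and $(\omega,\vec p)$ is the four-momentum of the probe. The free Hamiltonian relative to $A$ would instead be $H_{\rm free}=m_C\gamma+\omega$.

Restrict to the subspace with $|\vec u|\le\bar u$ and $|\vec p|\le\bar p$. Let $\bar\gamma$ and $\bar\omega$ be the largest values of $\gamma$ and $\omega$ on it, and define

$$
\eta=\bar u\,\bar p,\qquad \delta=(\bar\gamma-1)\,|m_A+\bar\omega-m_C| .\tag{13}
$$

We measure the distance between two unitaries by the supremum, over pure input states in this subspace, of the trace distance between their outputs.

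**Theorem 5.**

*(a) For $0\le\eta t\le\pi/4$, the distance from $e^{-it\tilde H}$ to the set of all product unitaries is exactly $\sin\eta t$. It is attained by the free Hamiltonian with $m_C$ replaced by $m_A+\bar\omega$.*

*(b) There is a number $w$, independent of $t$, with $(\eta+\delta)/2\le w\le\eta+\delta/2$, such that the distance from $e^{-it\tilde H}$ to $e^{-itH_{\rm free}}$ is $\sin wt$ for $0\le wt\le\pi/2$.*

*Proof.* Write

$$
\tilde H=(m_A+\bar\omega)\gamma+\omega-\bar\omega+r,\qquad r=(\gamma-1)(\omega-\bar\omega)-\vec u\cdot\vec p .
$$

All these terms commute. Since $\gamma-1\le|\vec u|$ and $\bar\omega-\omega\le\bar p-|\vec p|$,

$$
|r|\le|\vec u|\,(\bar p-|\vec p|)+|\vec u||\vec p|\le\eta .
$$

Hence $|\langle\psi|e^{-itr}|\psi\rangle|\ge\cos\eta t$ for every unit vector $\psi$ in the subspace. This gives the upper bound in (a).

For the lower bound, prepare $C$ in an equal superposition of narrow packets at $\vec u=\sigma\bar u\hat z$. Prepare the probe in an equal superposition of narrow packets at $\vec p=\sigma'\bar p\hat z$. Here $\sigma,\sigma'=\pm1$, and in the four branches $\tilde H$ equals a constant minus $\eta\sigma\sigma'$. As the widths tend to zero, the evolved state approaches, up to a phase,

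$$
\cos\eta t\,|{+}{+}\rangle+i\sin\eta t\,|{-}{-}\rangle ,
$$

where $|\pm\rangle$ are the even and odd superpositions of the packets. For $\eta t\le\pi/4$, the overlap of this state with any product vector is at most $\cos\eta t$. A product unitary keeps the input a product, so its distance is at least $\sin\eta t$.

For (b), the difference $\tilde H-H_{\rm free}$ equals $r+(m_A+\bar\omega-m_C)(\gamma-1)$ up to a constant. This is a continuous function on a compact connected set, so its range is an interval, of length $2w$ say. The smallest overlap between the two outputs is then $\cos wt$.

The bound on $r$ gives $2w\le2\eta+\delta$. At $|\vec p|=\bar p$, the function vanishes for $\vec u=0$. It has modulus $\eta+\delta$ for one of the two choices $\vec u=\pm\bar u\,\vec p/\bar p$. Hence $2w\ge\eta+\delta$. $\square$

Both observers therefore see approximately free dynamics throughout $[0,t]$, uniformly on this subspace, if and only if $(\eta+\delta)t\ll1$. At $t=\pi/4\eta$, an evolution that is free for $C$ can generate one ebit for $A$. The proofs of Theorems 4 and 5 apply unchanged to the 1+1 dimensional transformation of Ref. [5].

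## 4 Conclusions

We have extended the quantum Lorentz transformations of Ref. [5] to 3+1 dimensions and determined how far the construction can go. Composition selects a closed subgroup of the Poincaré group, and positive energy excludes exactly those subgroups that contain continuous causal translations. Bringing the frame to rest leaves only the Lorentz group and the light-front groups of Eq. (8). Single particles realise only the latter, while pairs of particles realise both. Free dynamics is never shared exactly by observers in relative motion, and Theorem 5 gives the optimal error.

These results concern maps of the form (5), controlled by a sharp observable of the new frame. We have classified the transformations applied to the other systems, but not the unitaries $W_{ij}$ acting on the two frames themselves. Unsharp frames [11–13] and time-dependent changes [3,16] lie outside this setting. We also make no claim that the orientation observables are local in the sense of quantum field theory. A natural next step is to find the smallest error with which Eq. (6) can hold for unsharp frames for the full Poincaré group at bounded energy.

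## References

[1] Y. Aharonov and T. Kaufherr, Phys. Rev. D **30**, 368 (1984).

[2] S. D. Bartlett, T. Rudolph and R. W. Spekkens, Rev. Mod. Phys. **79**, 555 (2007).

[3] F. Giacomini, E. Castro-Ruiz and Č. Brukner, Nat. Commun. **10**, 494 (2019).

[4] F. Giacomini, E. Castro-Ruiz and Č. Brukner, Phys. Rev. Lett. **123**, 090404 (2019).

[5] L. Apadula, E. Castro-Ruiz and Č. Brukner, Quantum **8**, 1440 (2024), arXiv:2212.14081.

[6] K. El Houdaigui, *Dirac generators and quantum reference frames in 1+1 dimensions*, arXiv:2612.13100.

[7] A.-C. de la Hamette and T. D. Galley, Quantum **4**, 367 (2020).

[8] A.-C. de la Hamette, T. D. Galley, P. A. Höhn, L. Loveridge and M. P. Müller, arXiv:2110.13824.

[9] T. Carette, J. Głowacki and L. Loveridge, Quantum **9**, 1680 (2025).

[10] M. Toller, Phys. Rev. A **59**, 960 (1999).

[11] C. J. Fewster and L. Loveridge, *Quantum reference frames, locality, and microcausality in quantum field theory*, arXiv:2611.21768.

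[12] S. Mazzucchi, J. Math. Phys. **42**, 2477 (2001).

[13] S. Fedida and J. Głowacki, arXiv:2507.21601.

[14] E. Castro-Ruiz and O. Oreshkov, Commun. Phys. **8**, 187 (2025).

[15] D. Mattei, V. D'Esposito, E. Panella, G. Lo Giudice and F. Giacomini, *Quantum physics relative to a single particle*, arXiv:2612.27437.

[16] F. Giacomini and A. Kempf, arXiv:2201.03120.

[17] P. A. Höhn, I. Kotecha and F. M. Mele, arXiv:2308.09131.

[18] P. A. M. Dirac, Rev. Mod. Phys. **21**, 392 (1949).

[19] W. N. Polyzou, W. Glöckle and H. Witała, *Spin in relativistic quantum theory*, arXiv:1208.5840.

[20] G. B. Folland, *A Course in Abstract Harmonic Analysis*, Chapter 6.

[21] A. S. Kechris, *Classical Descriptive Set Theory*, Section 15.

[22] J. Dixmier, *C\*-Algebras*, Section 5.3.

[23] J. Patera, P. Winternitz and H. Zassenhaus, J. Math. Phys. **16**, 1597 (1975).

[24] O. Bratteli and D. W. Robinson, *Operator Algebras and Quantum Statistical Mechanics 1*, Theorem 3.2.46.

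## Appendix A Composition and covariance

We prove necessity in Theorem 1. For a bounded probe operator $Z$, put

$$
O=\int E_B(dh)\otimes U_S(h)ZU_S(h)^\dagger .
$$

The $W_{ij}$ do not act on the probe. Hence both $\hat{\mathcal S}_{C\to B}^\dagger Z\hat{\mathcal S}_{C\to B}$ and $\hat{\mathcal S}_{A\to B}^\dagger Z\hat{\mathcal S}_{A\to B}$ equal $O$. Since $W_{CA}$ acts on neither $B$ nor $S$, Eq. (6) gives

$$
\int E_A(dg)\otimes U_{BS}(g)\,O\,U_{BS}(g)^\dagger=\mathbb 1\otimes O,\qquad U_{BS}=U_B\otimes U_S .
$$

The integrand is weakly continuous in $g$. Therefore $U_{BS}(g)OU_{BS}(g)^\dagger=O$ for every $g\in\operatorname{supp}E_A$.

Fix such a $g$ and take a matrix element on the probe. With $f(h)=\langle\xi|U_S(h)ZU_S(h)^\dagger|\xi'\rangle$, we obtain

$$
U_B(g)\Big(\int f(gh)\,E_B(dh)\Big)U_B(g)^\dagger=\int f(h)\,E_B(dh).\tag{A1}
$$

Since $U_S(h)$ is scalar only for $h=e$, countably many of these continuous functions separate the points of $\mathcal P$. They therefore generate its Borel σ-algebra [21]. The bounded Borel functions satisfying Eq. (A1) form a unital \*-algebra closed under bounded pointwise limits, because $E_B$ is projection-valued. So Eq. (A1) holds for all bounded Borel functions. Taking $f$ to be the indicator of $gY$ gives Eq. (1) for $E_B$ and this $g$.

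Let $\Gamma_B$ be the set of all $g\in\mathcal P$ under which $E_B$ is covariant. It is a subgroup. It is closed, as one sees by testing covariance on compactly supported continuous functions. We have shown that

$$
\operatorname{supp}E_A\subset\Gamma_B\qquad\text{whenever }A\neq B .
$$

The support of $E_B$ is nonempty and invariant under left multiplication by $\Gamma_B$. For any $b$ in this support,

$$
\Gamma_B\,b\subset\operatorname{supp}E_B\subset\Gamma_A .
$$

Since $b\in\Gamma_A$, it follows that $\Gamma_B\subset\Gamma_A$. By symmetry all the $\Gamma_i$ equal one group $\Gamma$. Each support is a nonempty left-invariant subset of $\Gamma$, and so equals $\Gamma$. $\square$

## Appendix B Three particles as an ideal frame

We prove $2\Rightarrow3$ in Theorem 2. We use two facts about quasi-equivalence [22].

- A subrepresentation is quasi-equivalent to the whole representation if the commutant, applied to its space, spans a dense subspace.
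- Quasi-equivalent representations on separable spaces become unitarily equivalent when both are tensored with the identity $\mathbb 1_\infty$ on $\ell^2(\mathbb N)$.

**The three-particle representation.** Let $M_0$ be the sum of the three masses, and set

$$
V=\{p:\ p^0>0,\ p\cdot p>M_0^2\}.
$$

Let $\rho_M$ be the representation of $\mathcal P$ induced from the character $e^{iMa^0}$ of $\mathbb R^4$. It acts on $L^2(G)$, with momentum $M\Lambda e_0$ at the point $\Lambda$.

Almost every triple $(p_1,p_2,p_3)$ is linearly independent. Orthonormalise $(p_1+p_2+p_3,\,p_1,\,p_2)$ and complete the result to an oriented tetrad. This assigns to the triple an element of $G$, equivariantly.

The remaining coordinates are three invariants: the total mass $M>M_0$ and two continuous Dalitz variables. The invariant measure is the product of Haar measure and a measure of Lebesgue class in these invariants. The three-particle representation is therefore

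$$
U_{123}\simeq\Big(\int_{M_0}^{\infty}\!{}^{\oplus}\,dM\,\rho_M\Big)\otimes\mathbb 1_\infty .\tag{B1}
$$

On the other hand, induction in stages gives

$$
\lambda_{\mathcal P}\simeq\int^\oplus d^4k\ \mathrm{Ind}_{\mathbb R^4}^{\mathcal P}\,e^{ik\cdot a}.
$$

For $k$ on the forward shell of mass $M$, the integrand is equivalent to $\rho_M$. Let $\mathcal L_V\subset L^2(\mathcal P)$ be the spectral subspace with momentum in $V$. The subrepresentation on $\mathcal L_V$ is then also equivalent to (B1).

The restriction $\lambda_{\mathcal P}|_\Gamma$ is a multiple of $\lambda_\Gamma$, and $U_{123}\simeq U_{123}\otimes\mathbb 1_\infty$. By the two facts above, it suffices to show that the commutant of $\lambda_{\mathcal P}(\Gamma)$, applied to $\mathcal L_V$, spans a dense subspace.

**Shifting the momentum.** Multiplication by a bounded Borel function on $\Gamma\backslash\mathcal P$ belongs to this commutant. Let $\mathcal L$ be the closed span of all products of such functions with vectors of $\mathcal L_V$. We will show that $\mathcal L=L^2(\mathcal P)$.

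Functions on $\mathbb R^4\backslash\mathcal P=G$ commute with translations, so they preserve $\mathcal L_V$. They also commute with the functions on $\Gamma\backslash\mathcal P$. Thus both classes of functions preserve $\mathcal L$. By the monotone class theorem, so does every bounded Borel function on $(\Gamma\backslash\mathcal P)\times G$, pulled back to $\mathcal P$.

Put $T=\Gamma\cap\mathbb R^4$. The natural map

$$
T\backslash\mathcal P\to(\Gamma\backslash\mathcal P)\times G
$$

is continuous and injective. By the Lusin–Souslin theorem [21], it is a Borel isomorphism onto its image. Hence every bounded Borel function on $T\backslash\mathcal P$ preserves $\mathcal L$.

Among these functions are

$$
\chi_q(a,\Lambda)=e^{-iq\cdot a},\qquad q\in T^*:=\{q:\ q\cdot T\subset2\pi\mathbb Z\}.
$$

They satisfy $\lambda_{\mathcal P}(b)\chi_q=e^{iq\cdot b}\chi_q\lambda_{\mathcal P}(b)$ for translations $b$, so $\chi_q$ shifts the momentum by $q$. Therefore $\mathcal L$ contains the spectral subspace of $V+q$ for every $q\in T^*$.

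**Covering momentum space.** As a closed subgroup of $\mathbb R^4$, $T$ is the direct sum of a subspace $T_0$ and a discrete group generated by vectors that are linearly independent modulo $T_0$. So $T^*$ is cocompact in the Minkowski-orthogonal space $T_0^\perp$. Let $d$ be such that every point of $T_0^\perp$ lies within Euclidean distance $d$ of $T^*$.

By hypothesis $T_0$ is spacelike, so $T_0^\perp$ contains a future timelike vector $v$. Given $p\in\mathbb R^4$, choose $s$ so large that $V$ contains the closed Euclidean ball of radius $|p|+d$ about $sv$. Then choose $q\in T^*$ within distance $d$ of $-sv$. The point $p-q$ lies in that ball, so $p\in V+q$.

The open sets $V+q$ thus cover $\mathbb R^4$, and countably many of them suffice. Hence $\mathcal L=L^2(\mathcal P)$, and $U_{123}|_\Gamma\simeq\lambda_\Gamma\otimes\mathbb 1_\infty$. $\square$

## Appendix C Classification of rest frames

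We prove Theorem 3. Let $\Gamma_0$ be the identity component of $\Gamma$, and let $\mathfrak l$ be the projection of its Lie algebra to the Lorentz algebra.

**Transitivity.** The spectral measure of $\hat u$ is quasi-invariant under $G$, so it has the same null sets as the volume on $\mathbb H^3$. By (R) it is carried by the $\Gamma$-orbit of $e_0$, which therefore has positive volume. The orbit map has constant rank, so by Sard's theorem it is a submersion. The $\Gamma_0$-orbit is then open. An open orbit of isometries is also closed, so $\Gamma_0$ acts transitively on $\mathbb H^3$.

**The Lorentz part.** The subalgebras of the Lorentz algebra are known [23], and we rederive the case needed. Identify the Lorentz algebra with $\mathfrak{sl}(2,\mathbb C)$. Since $\dim\mathfrak l\ge3$, the complex subalgebra $\mathfrak l+i\mathfrak l$ has complex dimension 3 or 2.

In the first case $\mathfrak l\cap i\mathfrak l$ is an ideal of $\mathfrak{sl}(2,\mathbb C)$. So $\mathfrak l$ is either the whole algebra or a real form. The real forms $\mathfrak{su}(2)$ and $\mathfrak{sl}(2,\mathbb R)$ preserve a point and a plane of $\mathbb H^3$, respectively, and are excluded.

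In the second case $\mathfrak l+i\mathfrak l$ is the stabiliser of a null direction. After a rotation it is

$$
\mathfrak b=\mathbb RX_0+\mathbb RJ+\mathfrak n,\qquad\mathfrak n=\{Y_b\}.
$$

The intersection $\mathfrak l\cap\mathfrak n$ is nonzero by dimension. If it were a line, $\mathfrak l$ would project onto $\mathfrak b/\mathfrak n$, and the line would be invariant under $J$. This is impossible, so $\mathfrak n\subset\mathfrak l$. Moreover $\mathfrak l\not\subset\mathbb RJ+\mathfrak n$, because that algebra preserves $\ell\cdot u$.

Thus $\mathfrak l$ is the Lorentz algebra, or $\mathfrak b$, or $\mathfrak s=\mathbb RX_\kappa+\mathfrak n$ for some $\kappa$. In the first two cases we set $\kappa=0$, so that always $\mathfrak s\subset\mathfrak l$.

**No translations.** The subspace $T_0$ of continuous translations in $\Gamma$ is invariant under $\mathfrak n$, which acts nilpotently. If $T_0\neq0$, it contains a nonzero vector annihilated by $\mathfrak n$. By Eq. (3) this vector is a multiple of $\ell$, contradicting Theorem 2. Hence $T_0=0$, and each element of $\mathfrak l$ has a unique lift to the Lie algebra of $\Gamma$.

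**A fixed event.** Write the lift of $X_\kappa$ as $X_\kappa+z$, with $z\in\mathbb R^4$. A shift of the origin changes $z$ by an arbitrary vector in the range of $X_\kappa$. Since $X_\kappa$ is semisimple, we can arrange that $X_\kappa z=0$. Then $z$ lies in the $xy$ plane, and $z=0$ if $\kappa\ne0$.

The operator $\operatorname{ad}z$ is nilpotent and commutes with $\operatorname{ad}X_\kappa$. So $\operatorname{ad}(X_\kappa+z)$ and $\operatorname{ad}X_\kappa$ have the same generalised eigenspaces on the Poincaré algebra. Those with eigenvalues of real part 1 add up to $\mathfrak n+\mathbb R\ell$.

The lift of $\mathfrak n$ is invariant under $\operatorname{ad}(X_\kappa+z)$, with eigenvalues $1\pm i\kappa$. It therefore consists of elements $Y_b+c(b)\ell$, with $c$ linear. We compute

$$
[X_\kappa+z,\ Y_b+c(b)\ell]=Y_{b+\kappa Jb}+\big(c(b)-b\cdot z\big)\ell .
$$

Closure under brackets requires $\kappa\,c(Jb)=-b\cdot z$ for all $b$. There are two cases.

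- If $\kappa\ne0$, then $z=0$ and hence $c=0$.
- If $\kappa=0$, the relation gives $z=0$. A shift of the origin by a vector $x$ in the $xy$ plane leaves $X_0$ unchanged and replaces $c(b)$ by $c(b)-b\cdot x$. So it can be used to remove $c$.

In both cases the lift of $\mathfrak s$ fixes an event. This event is unique, because $\mathfrak s$ annihilates no nonzero vector.

If $\mathfrak l=\mathfrak b$, then $\mathfrak s$ is an ideal of $\mathfrak l$, so $\Gamma_0$ fixes the same event. If $\mathfrak l$ is the Lorentz algebra, $\Gamma_0$ has a fixed event by Whitehead's lemma, which states that the first cohomology of a semisimple Lie algebra in a finite-dimensional module vanishes. In all cases $\Gamma_0$ has exactly one fixed event. Since $\Gamma$ normalises $\Gamma_0$, it fixes that event too. Taking this event as the origin gives $\Gamma\subset G$.

**The group.** If $\mathfrak l$ is the Lorentz algebra, then $\Gamma=G$. Otherwise $\Gamma$ normalises $[\mathfrak l,\mathfrak l]=\mathfrak n$, and so fixes the direction of $\ell$. The stabiliser of this direction in $G$ is $\{e^{\varphi J}\}\,L_\kappa$. Since $L_\kappa\subset\Gamma$, we obtain $\Gamma=FL_\kappa$ with $F=\Gamma\cap\{e^{\varphi J}\}$. This proves Eq. (8).

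**The criterion.** In both cases of Eq. (8), $F$ is the stabiliser of $e_0$ in $\Gamma$, and $\mathbb H^3=\Gamma/F$. Under Mackey's correspondence, $U|_\Gamma$ together with the spectral measure of $\hat u$ corresponds to $D|_F$.

An ideal frame structure satisfying (R) is precisely a unitary equivalence of this pair with $\lambda_\Gamma\otimes\mathbb 1$, equipped with multiplication by functions on $\Gamma/F$. By induction in stages, the latter pair corresponds to $\lambda_F\otimes\mathbb 1$. Such an equivalence therefore exists if and only if $D|_F\simeq\lambda_F\otimes\mathbb 1$. $\square$

## Appendix D Non-interacting dynamics

We prove Theorem 4 using the Borchers–Arveson theorem [24]. It states that if $h$ is bounded below and $e^{ith}\mathcal Me^{-ith}=\mathcal M$ for a von Neumann algebra $\mathcal M$ and all $t$, then these automorphisms of $\mathcal M$ are inner. When $\mathcal M$ is abelian, they are therefore trivial.

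Put

$$
\mathcal V=\int E_A(dg)\otimes U_S(g)^\dagger,\qquad x=e^{-ith},\qquad y=e^{-ith_S}.
$$

Since $W_{CA}$ acts only on the frames, the hypothesis gives unitaries $x'$ and $y'$, depending on $t$, with $\mathcal V(x\otimes y)=(x'\otimes y')\mathcal V$. Equivalently,

$$
(x'^\dagger\otimes\mathbb 1)\,\mathcal V\,(x\otimes\mathbb 1)=(\mathbb 1\otimes y')\,\mathcal V\,(\mathbb 1\otimes y^\dagger).\tag{D1}
$$

Introduce two copies of the probe space, labelled 1 and 2, and define

$$
\mathcal Z=\mathcal V_1^\dagger\mathcal V_2=\int E_A(dg)\otimes U_S(g)\otimes U_S(g)^\dagger .
$$

Multiply the adjoint of Eq. (D1) for copy 1 by Eq. (D1) for copy 2. The unitary $x'$ cancels, and we find

$$
x^\dagger\mathcal Z\,x=(\mathbb 1\otimes y\otimes y')\,\mathcal Z\,(\mathbb 1\otimes y'^\dagger\otimes y^\dagger).\tag{D2}
$$

Let $\mathcal M$ be the von Neumann algebra on the frame space generated by the partial matrix elements of $\mathcal Z$ over the two probe spaces. These are functions of $E_A$, so $\mathcal M$ is abelian. Equation (D2) shows that $e^{ith}\mathcal Me^{-ith}\subset\mathcal M$ for every real $t$, and hence that equality holds. By the Borchers–Arveson theorem, $x^\dagger\mathcal Zx=\mathcal Z$.

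Inserting this in Eq. (D2) and using continuity in $g$ gives

$$
yU_S(g)y'^\dagger\otimes y'U_S(g)^\dagger y^\dagger=U_S(g)\otimes U_S(g)^\dagger
$$

for every $g\in\operatorname{supp}E_A=\Gamma$. Thus $yU_S(g)y'^\dagger$ equals $U_S(g)$ up to a phase. At $g=e$ this says that $y'$ equals $y$ up to a phase. Therefore $y$ commutes with $U_S(g)$ up to a phase, as claimed.

For $h_S=P_S^0$, the operator $yU_S(g)y^\dagger U_S(g)^\dagger$ is the translation by $t(\Lambda_ge_0-e_0)$. On a massive particle it is a multiple of the identity only if that vector vanishes. Hence $\Lambda_ge_0=e_0$. $\square$
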